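\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title{On binary sequences compatible with a Bernoulli sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two binary sequences $\eta$ and $\xi$ are compatible, in the sense of
Winkler, if they can be made equal by erasing ones of $\eta$ and zeroes of
$\xi$. Kesten, de Lima, Sidoravicius and Vares proved by a multi-scale
argument that for each $\epsilon>0$ there is a deterministic $\eta$ whose
zeroes form a discrete fractal of Hausdorff dimension at least $1-\epsilon$,
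and which is compatible, with positive probability, with a Bernoulli sequence
of sufficiently small parameter $p$. We give a short proof, in which the
$i$-th zero of $\eta$ is simply matched with the $i$-th zero of $\xi$. It
produces a single explicit sequence, with a zero set of dimension one, that
works for every $p<1$.
\end{abstract}

\textbf{Keywords:} compatible sequences, discrete Hausdorff dimension.

\section{Introduction}\label{intro}

Let $\NN=\{1,2,\dots\}$, and give $\Xi=\{0,1\}^{\NN}$ the topology of
coordinatewise convergence. To \emph{erase} a digit of a sequence is to remove
it and close up the gap. We write $\cZ_\eta=\{i\in\NN\colon\eta_i=0\}$ for the
zero set of $\eta\in\Xi$, and $1^a$ for the word made of $a\ge0$ ones.

\begin{definition}\label{compatible}
An ordered pair $(\eta,\xi)\in\Xi\times\Xi$ is compatible if one can find
$\eta^{(k)},\xi^{(k)}\in\Xi$, $k\ge1$, with
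$\lim_k\eta^{(k)}=\lim_k\xi^{(k)}$, where $\eta^{(k)}$ results from erasing
finitely many ones of $\eta$, and $\xi^{(k)}$ from erasing finitely many
zeroes of $\xi$.
\end{definition}

Denote by $\PP_p$ the law of a sequence of independent digits, each equal to
one with probability $p$. Winkler asked whether two independent sequences of
this kind, with parameters in $(0,1)$, can be compatible with positive
probability; see \cite{Wi} and the survey \cite{Gr}. Kesten, de Lima,
Sidoravicius and Vares \cite{KLSV} studied the version of the question in
which the first sequence is fixed.

\begin{definition}\label{pcompatible}
A sequence $\eta\in\Xi$ is $p$-compatible if
\[
\PP_p\{\xi\in\Xi\colon(\eta,\xi)\text{ is compatible}\}>0.
\]
\end{definition}

Their main result \cite[Theorem 3]{KLSV} states that, given $\epsilon>0$, one
can find $p_\epsilon\in(0,1)$ and a sequence that is $p$-compatible for all
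$p<p_\epsilon$ and whose zero set is a discrete fractal, as defined by Barlow
and Taylor \cite{BT}, of Hausdorff dimension at least $1-\epsilon$. Its proof
combines a dependent oriented percolation model with a hierarchical grouping
of the ones of $\xi$. Winkler's question itself was answered affirmatively by
G\'acs \cite{Ga}. Basu and Sly \cite{BS} gave another proof, and also obtained
a deterministic sequence that, in the present convention, has a positive
density of zeroes and is $p$-compatible for small $p$. These two proofs are
long multi-scale arguments as well.

The purpose of this note is to prove the theorem of \cite{KLSV} without any
multi-scale analysis, in the following stronger form.

\begin{theorem}\label{main}
Let $a_i=\lceil\log(i+2)\,\log\log(i+2)\rceil$ for $i\ge1$, with natural
logarithms, and let
\begin{equation}\label{eta}
\eta=1^{a_1}0\,1^{a_2}0\,1^{a_3}0\cdots .
\end{equation}
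Then $\cZ_\eta$ is a discrete fractal with $\dimH(\cZ_\eta)=1$, and $\eta$ is
$p$-compatible for every $p\in[0,1)$.
\end{theorem}

Thus one sequence serves for all $\epsilon$, with any choice of
$p_\epsilon\in(0,1)$. As in \cite{KLSV}, the zero set has density zero. This
is unavoidable if all $p<1$ are to be covered (see the remark at the end of
Section~\ref{proof}), and we do not recover the theorems of \cite{Ga} and
\cite{BS}.

The idea is to leave $\xi$ untouched and to shorten each run of ones of $\eta$
to the length of the corresponding run of $\xi$. In Section~\ref{runs} we see
that this succeeds with positive probability when $\sum_i p^{a_i+1}<\infty$.
In Section~\ref{proof} we see that $\cZ_\eta$ is a fractal of dimension one
when $\sum_{z\in\cZ_\eta}1/z=\infty$, and that \eqref{eta} meets both
conditions. The matching is not a new device: Peled \cite[Section 2]{Pe}
records it as the trivial way to obtain constants of order $\log n$ in the
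related problem of rough isometries. It is also remarked in \cite{KLSV} that
rapidly growing gaps between zeroes, such as exponential ones, give
$p$-compatibility. Our observation is that the growth actually needed is slow
enough to leave a zero set of full dimension.

The Appendix is not needed for Theorem~\ref{main}. It gives a short proof of
$p$-compatibility for the particular hierarchical sequences built in
\cite{KLSV}.

\section{Comparison of runs}\label{runs}

\begin{lemma}\label{runlemma}
Let $0\le p<1$, and let $a_1,a_2,\dots$ be non-negative integers such that
$\sum_i p^{a_i+1}<\infty$. Then $\eta=1^{a_1}0\,1^{a_2}0\cdots$ is
$p$-compatible.
\end{lemma}

\begin{proof}
Under $\PP_p$ the sequence $\xi$ almost surely has infinitely many zeroes, so
it can be written uniquely as $\xi=1^{b_1}0\,1^{b_2}0\cdots$ with $b_i\ge0$.
The $b_i$ are independent, and $\PP_p(b_i>a)=p^{a+1}$ for each integer
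$a\ge0$. Hence
\begin{equation}\label{product}
\PP_p(b_i\le a_i\text{ for all }i)=\prod_{i\ge1}\bigl(1-p^{a_i+1}\bigr)>0.
\end{equation}
On this event, obtain $\eta^{(k)}$ from $\eta$ by erasing $a_i-b_i$ ones of
the block $1^{a_i}$ for each $i\le k$, and put $\xi^{(k)}=\xi$. Then
$\eta^{(k)}$ begins with $1^{b_1}0\cdots1^{b_k}0$, so both $\eta^{(k)}$ and
$\xi^{(k)}$ converge to $\xi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first recall the definitions of \cite{BT}, in the form used in
\cite[Section 4]{KLSV}. All intervals are intervals of integers, and
$|\cdot|$ denotes cardinality. Fix an integer $r\ge2$ and set
\[
I_1=[-r,r),\qquad I_n=[-r^n,r^n)\setminus[-r^{n-1},r^{n-1})\quad(n\ge2).
\]
For $A\subseteq\ZZ$, $\alpha>0$ and $\delta\in(0,1)$, let
\begin{align*}
\nu_\alpha(A,n)&=\inf\Bigl\{\sum_j\Bigl(\frac{|B_j|}{2r^n}\Bigr)^{\alpha}
 \colon\text{the $B_j$ are intervals covering }A\cap I_n\Bigr\},\\
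e_{\alpha,\delta}(A,n)&=\max_{1\le d\le r^{n(1-\delta)}}
 (dr^{-n})^{\alpha}\,N(d,A\cap I_n),
\end{align*}
where $N(d,F)$ is the largest number of disjoint intervals $[x-d,x+d)$ with
$x\in F$.

\begin{definition}\label{dimension}
The discrete Hausdorff dimension and the upper entropy index of $A$ are
\begin{align*}
\dimH(A)&=\inf\Bigl\{\alpha>0\colon\sum_{n\ge1}\nu_\alpha(A,n)<\infty\Bigr\},\\
\Delta(A)&=\inf\Bigl\{\alpha>0\colon\lim_{n\to\infty}e_{\alpha,\delta}(A,n)=0
 \text{ for every }\delta\in(0,1)\Bigr\}.
\end{align*}
The set $A$ is a discrete fractal if $\dimH(A)=\Delta(A)$.
\end{definition}

\noindent Barlow and Taylor state the last condition with the discrete packing
dimension, which always equals $\Delta(A)$ by \cite[Lemma 3.1]{BT}. The next
lemma is a direct consequence of the definitions.

\begin{lemma}\label{dimlemma}
If $A\subseteq\NN$ and $\sum_{z\in A}1/z=\infty$, then
$\dimH(A)=\Delta(A)=1$.
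\end{lemma}

\begin{proof}
Put $\rho_n=|A\cap I_n|/(2r^n)\le1$. Every $z\in A\cap I_n$ is at least
$r^{n-1}$, so $\sum_{z\in A\cap I_n}1/z\le2r\rho_n$. Therefore
\begin{equation}\label{diverge}
\sum_{n\ge1}\rho_n=\infty.
\end{equation}

Let $0<\alpha<1$. Since $t\mapsto t^\alpha$ is subadditive, every cover of
$A\cap I_n$ satisfies
\[
\sum_j\Bigl(\frac{|B_j|}{2r^n}\Bigr)^{\alpha}
\ge\Bigl(\sum_j\frac{|B_j|}{2r^n}\Bigr)^{\alpha}\ge\rho_n^\alpha\ge\rho_n,
\]
and so $\sum_n\nu_\alpha(A,n)=\infty$. Taking as centres the points of
$A\cap I_n$ of the more frequent parity gives $N(1,A\cap I_n)\ge r^n\rho_n$.
Hence $e_{\alpha,\delta}(A,n)\ge r^{n(1-\alpha)}\rho_n$, which is unbounded by
\eqref{diverge}. Thus $\dimH(A)\ge1$ and $\Delta(A)\ge1$.

The reverse inequalities hold for every set. Indeed, let $\alpha>1$. Covering
by singletons gives the summable bound $\nu_\alpha(A,n)\le(2r^n)^{1-\alpha}$.
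For $d\le r^n$ the intervals counted by $N(d,A\cap I_n)$ lie in
$[-2r^n,2r^n)$, so there are at most $2r^n/d$ of them. Hence
$e_{\alpha,\delta}(A,n)\le2r^{-n\delta(\alpha-1)}\to0$.
\end{proof}

\noindent{\it Conclusion of the proof of Theorem \ref{main}.}
For $0<p<1$ and all large $i$,
\[
p^{a_i}\le(i+2)^{-\log(1/p)\,\log\log(i+2)}\le i^{-2}.
\]
So $\sum_ip^{a_i+1}<\infty$ for every $p\in[0,1)$, and $\eta$ is
$p$-compatible by Lemma~\ref{runlemma}. Since $(a_i)$ is non-decreasing, the
position $z_n$ of the $n$-th zero of $\eta$ satisfies
\[
z_n=\sum_{i=1}^n(a_i+1)\le n(a_n+1)\le 2n\log n\,\log\log n
\]
for all large $n$. Hence $\sum_n1/z_n=\infty$, and by Lemma~\ref{dimlemma} the
set $\cZ_\eta$ is a discrete fractal of Hausdorff dimension one. \qed

\medskip

\noindent{\bf Remark.} A sequence that is $p$-compatible for every $p<1$ must
have a zero set of density zero. To see this, let $(\eta,\xi)$ be a compatible
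pair of sequences with infinitely many zeroes, and write $z_n(\cdot)$ for the
position of the $n$-th zero. Erasing a one cannot increase $z_n$, and erasing
a zero cannot decrease it. For large $k$ the sequences $\eta^{(k)}$ and
$\xi^{(k)}$ agree up to position $z_n(\eta)$, so
\[
z_n(\xi)\le z_n(\xi^{(k)})=z_n(\eta^{(k)})\le z_n(\eta).
\]
Under $\PP_p$ we have $z_n(\xi)/n\to1/(1-p)$ almost surely. The zero set of a
$p$-compatible sequence therefore has upper density at most $1-p$.

\section{Appendix. The hierarchical sequences}\label{appendix}

Fix an integer $L\ge2$, and put $M=3(L+1)$ and $c_k=3M^{k-1}$ for $k\ge1$. The
sequence $\eta(L)$ of \cite[Section 4]{KLSV} is a concatenation of words
indexed by $j=1,2,\dots$. The $j$-th word is $0$ if $L\nmid j$, and it is
$1^{c_k}$ if $L^k$, $k\ge1$, is the largest power of $L$ dividing $j$. It is
shown there that $\cZ_{\eta(L)}$ is a fractal of dimension $\log L/\log M$,
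and that $\eta(L)$ is $p$-compatible for $p<1/(576(L+1)^2)$. The second
statement takes up most of that paper. We reprove it with a better constant.

\begin{proposition}\label{hierarchical}
The sequence $\eta(L)$ is $p$-compatible for every $p<L^{-2}$.
\end{proposition}

As in \cite{KLSV}, a long run of ones is used to absorb an unfavourable
stretch of $\xi$. Here it buys an independent second attempt, which leads to a
quadratic recursion of the kind familiar from renormalization arguments.

For a finite word $w$, let $n(w)$ be its number of ones and $w^m$ the
concatenation of $m$ copies of $w$. Say that $w$ \emph{matches} a finite word
$v$ if the two can be made equal by erasing ones of $w$ and zeroes of $v$.
This relation is preserved by concatenation and implies $n(v)\le n(w)$. The
word $1^c$ matches every $v$ with $n(v)\le c$, including the empty word.

\begin{definition}\label{test}
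A test for $w$ with error $q$ consists of a bounded stopping time $\tau$ for
$(\xi_i)_{i\ge1}$ and an event, called success, determined by the word
$v=\xi_1\cdots\xi_\tau$ read by the test, such that:
\begin{itemize}
\item[a)] the test fails with $\PP_p$-probability at most $q$;
\item[b)] on success, $w$ matches $v$;
\item[c)] in all cases, $n(v)\le n(w)+1$.
\end{itemize}
\end{definition}

When several tests are run in succession, each starts at the first unread
digit of $\xi$. Their outcomes are then independent, by the strong Markov
property. The word $0$ has a test with error $p$: read one digit, and succeed
if it is a zero.

\begin{lemma}\label{retry}
If $w$ has a test with error $q$, and $m\ge1$ and $c>m\,n(w)$ are integers,
then $1^cw^m$ has a test with error $(mq)^2$.
\end{lemma}

\begin{proof}
An \emph{attempt} consists of running the test for $w$ up to $m$ times,
stopping at the first failure. With probability at least $1-mq$ all $m$ tests
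succeed, and then $w^m$ matches the word read. In any case an attempt contains
at most one failed test, so it reads at most $m\,n(w)+1\le c$ ones.

Make one attempt, and make a second one if the first fails. Declare success
unless both fail, which has probability at most $(mq)^2$. On success, $w^m$
matches the word read in the last attempt, while $1^c$ matches the word read
before it, which is either empty or comes from one attempt. In all cases at
most $c+m\,n(w)+1=n(1^cw^m)+1$ ones are read.
\end{proof}

\noindent{\it Proof of Proposition \ref{hierarchical}.}
For $k\ge1$ let $W_k$ be the part of $\eta(L)$ formed by the words with index
$j<L^k$, and put $U_k=1^{c_k}W_k$. Let $U_0$ be the word $0$. From the
definition of $\eta(L)$ we have $W_1=U_0^{L-1}$ and $W_{k+1}=W_kU_k^{L-1}$.
Hence
\begin{equation}\label{factor}
\eta(L)=U_0^{L-1}\,U_1^{L-1}\,U_2^{L-1}\cdots,
\end{equation}
and
\begin{equation}\label{recursion}
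U_1=1^3\,U_0^{L-1},\qquad U_{k+1}=1^{c_{k+1}-c_k}\,U_k^{L}\quad(k\ge1).
\end{equation}
We have $n(U_k)\le2c_k$ for $k\ge1$. Indeed $n(U_1)=c_1$, and inductively
$n(U_{k+1})\le c_{k+1}+2Lc_k\le2c_{k+1}$. Consequently
$c_{k+1}-c_k=(3L+2)c_k>L\,n(U_k)$, while $n(U_0)=0$. So Lemma~\ref{retry}
applies at each step of \eqref{recursion}, and $U_k$ has a test with error
$q_k$, where $q_0=p$ and $q_{k+1}=(Lq_k)^2$. Explicitly,
\[
q_k=L^{-2}(L^2p)^{2^k}.
\]

Write \eqref{factor} as $w_1w_2\cdots$, each $w_j$ being one of the $U_k$, and
run the tests for $w_1,w_2,\dots$ in succession. If $p<L^{-2}$, they all
succeed with probability at least $\prod_{k\ge0}(1-q_k)^{L-1}>0$. On this
event, $w_j$ and the word read by its test can be reduced to a common word
$u_j$, which is non-empty because $w_j$ contains a zero. Carrying out these
erasures for $j\le k$ turns $\eta(L)$ and $\xi$ into two sequences that begin
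with $u_1\cdots u_k$. As $k\to\infty$ both converge to $u_1u_2\cdots$, so the
pair $(\eta(L),\xi)$ is compatible. \qed

\begin{thebibliography}{9}

\bibitem{BT} M.T. Barlow, S.J. Taylor (1992). {\em Defining fractal subsets of
$\ZZ^d$}. Proc. London Math. Soc. (3) {\bf 64}, 125--152.

\bibitem{BS} R. Basu, A. Sly (2014). {\em Lipschitz embeddings of random
sequences}. Probab. Theory Related Fields {\bf 159}, 721--775.

\bibitem{Ga} P. G\'acs (2004). {\em Compatible sequences and a slow Winkler
percolation}. Combin. Probab. Comput. {\bf 13}, 815--856.

\bibitem{Gr} G. Grimmett (2009). {\em Three problems for the clairvoyant
demon}. arXiv:0903.4749.

\bibitem{KLSV} H. Kesten, B.N.B. de Lima, V. Sidoravicius, M.E. Vares (2012).
{\em On the compatibility of binary sequences}. arXiv:1204.3197.

\bibitem{Pe} R. Peled (2010). {\em On rough isometries of Poisson processes on
the line}. Ann. Appl. Probab. {\bf 20}, 462--494.

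\bibitem{Wi} P. Winkler (2000). {\em Dependent percolation and colliding
random walks}. Random Structures Algorithms {\bf 16}, 58--84.

\end{thebibliography}
\end{document}
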